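# Controllability of the Kirchhoff equation for large data in arbitrary time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Kirchhoff equation on a bounded domain is exactly controllable between arbitrary states in $H^2\times H^1$, in every positive time, by a boundary or an internal control. The only geometric hypothesis is the observability of the linear wave equation in some time, and we show that it is necessary. A reparametrization of time reduces the equation to constant coefficients up to a friction term. The control then raises the tension until the data are negligible, and the HUM method concludes. *MSC2020:* 93B05, 35L72, 74K05.

*Contents.* 1 Introduction — 2 Reduction of the equation — 3 Observability — 4 Controllability — 5 Proofs — Appendix A. Well-posedness of linear equations.

## 1 Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge1$, be a bounded connected open set with smooth boundary $\Gamma$ and outer normal $\nu$. We study the Kirchhoff equation
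$$u_{tt}-m\Big(\int_\Omega|\nabla u|^2dx\Big)\Delta u=0 \tag{1.1}$$
for a real-valued unknown $u(t,x)$. We assume that the tension $m\in C^2([0,\infty))$ satisfies, for some $K>0$,
$$m(0)=1,\qquad 0\le\sigma m'(\sigma)\le Km(\sigma),\qquad \sigma^2|m''(\sigma)|\le Km(\sigma), \tag{1.2}$$
and we set $m_\infty:=\sup m\in[1,\infty]$. Kirchhoff's own model is $m(\sigma)=1+\sigma$. Other examples are $(1+\sigma)^p$ with $p>0$, and $\log(e+\sigma)$.

By a *solution* we always mean a function in $C([0,T],H^2)\cap C^1([0,T],H^1)$ that satisfies the equation in the sense of distributions.

Two facts seem to rule out large data and short times. Waves travel at finite speed, so a distant control needs time to act. Moreover, there is no global existence theorem for large Sobolev data that would guarantee that the solution survives in the meantime. Our first result shows that both difficulties can be overcome, even for a string with a single scalar control.

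**Theorem 1.1 (The string).** *Let $T>0$, and let $U_{in},U_{end}\in H^2(0,1)\times H^1(0,1)$ be pairs of functions vanishing at $x=0$. There exists $f\in H^2(0,T)$ such that the problem*
$$u_{tt}=\Big(1+\int_0^1u_x^2\,dx\Big)u_{xx},\qquad u(t,0)=0,\quad u(t,1)=f(t),\qquad (u,u_t)(0)=U_{in}$$
*has a unique solution on $[0,T]$, and $(u,u_t)(T)=U_{end}$.*

In any dimension we consider two control problems. Write $c(t):=m(\int_\Omega|\nabla u|^2)$, and let $\chi\not\equiv0$ be a smooth function, defined on $\Gamma$ in the first problem and on $\overline\Omega$ in the second:
$$u_{tt}-c\,\Delta u=0,\qquad u|_\Gamma=\chi f,\qquad f\in H^2(0,T;L^2(\Gamma)); \tag{B}$$
$$u_{tt}-c\,\Delta u=\chi f,\qquad u|_\Gamma=0,\qquad f\in L^2(0,T;H^1_0(\Omega)). \tag{I}$$
Controls in these classes are called *admissible*. Let
$$\mathcal E:=H^1_0\times L^2,\qquad X:=(H^2\cap H^1_0)\times H^1_0 .$$
For $\Theta\in\mathcal E$, let $\theta(\tau,x)$ be the solution of $\theta''=\Delta\theta$, $\theta|_\Gamma=0$, $(\theta,\theta')(0)=\Theta$. Put $\mathcal O\theta:=\chi\partial_\nu\theta$ in case (B) and $\mathcal O\theta:=\chi\theta'$ in case (I). Our geometric hypothesis is that, for some $\tau_{obs},C>0$,
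$$\|\Theta\|_{\mathcal E}^2\le C\int_0^{\tau_{obs}}\|\mathcal O\theta(\tau)\|_{L^2}^2\,d\tau\qquad\forall\,\Theta\in\mathcal E. \tag{O}$$
This is the exact controllability of the linear wave equation in *some* time [18]. It follows from the geometric control condition on $\{\chi\neq0\}$, and is essentially equivalent to it [6, 8].

**Theorem 1.2 (Controllability).** *Assume (1.2) and (O), in case (B) or (I). There exists $\tau_*>0$, depending only on $\Omega,\chi,K$, such that the following holds for every $T>\tau_*/\sqrt{m_\infty}$, and hence for every $T>0$ if $m$ is unbounded.*

*For all $U_{in},U_{end}\in X$ there is an admissible control for which the problem with $(u,u_t)(0)=U_{in}$ has a unique solution on $[0,T]$, and $(u,u_t)(T)=U_{end}$.*

Neither (O) nor the unboundedness of $m$ can be dropped.

**Theorem 1.3 (Necessity).** *Assume (1.2).*

*(i) If every state $(0,u_1)$, with $u_1$ in a neighborhood of $0$ in $H^1_0$, can be steered to $(0,0)$ in some finite time by an admissible control, then (O) holds.*

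*(ii) Let $m$ be bounded and, in case (I), let $\operatorname{supp}\chi\ne\overline\Omega$. Then some state in $X$ cannot be steered to $(0,0)$ in any sufficiently short time.*

**Remark 1.4.** For a localized control, these theorems say that controllability for all data and all times holds *if and only if* (O) holds and $m$ is unbounded. The nonlinearity removes the minimal time of the linear equation, but not its geometric restriction. The controls we construct are large, even for small data. We obtain no information on the global existence of uncontrolled solutions.

### 1.1 Some related literature

The Cauchy problem for (1.1) goes back to Bernstein [7], who proved local existence for Sobolev data and global existence for analytic data. See Pohozaev [22] and Lions [19] for higher dimensions, Arosio and Panizzi [2] for local well-posedness, and Baldi and Haus [4] for the lifespan of small solutions.

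In control theory, the closest earlier results that we know of concern boundary stabilization of small solutions, as in Lasiecka and Ong [16]. To our knowledge, exact controllability of (1.1) for large data was not known in any time, even for the string. For quasi-linear wave equations with local nonlinearities, Li and Rao [17], Zhou and Lei [24] and Yao [23] obtained exact controllability near equilibria. For semilinear waves, large data are treated by Zuazua [25] and by Dehman, Lebeau and Zuazua [12]. There the control time cannot be less than the propagation time.

For quasi-linear dispersive equations, small-data controllability has been proved by reducing the linearized operator to constant coefficients. This was done for water waves by Alazard, Baldi and Han-Kwan [1], for KdV by Baldi, Floridia and Haus [3], and for NLS by Baldi, Haus and Montalto [5]. For later developments see Iandoli and Niu [20] and Haus and Pasquali [14].

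### 1.2 Strategy of the proof

We start from the scheme of [5]: change variables so that the operator has constant coefficients up to a bounded remainder, then apply the Hilbert uniqueness method (HUM) and prove that its controls are regular. One of the changes of variables in [5] is a reparametrization of time, which also appears in [4, 21] for the Kirchhoff equation. For (1.1) it achieves the whole reduction, and does so for the nonlinear equation itself. The remainder is a friction term $\beta u'$. No derivative is lost, so a contraction replaces the Nash–Moser theorem used in [5].

To reach large data we use two further properties of this reduction. The friction $\beta$ is nonnegative while the tension increases. Also, a fixed interval of the new time is a short interval of the physical time when the tension is large.

For the string, $a(t)\sinh(\kappa x)$ solves $u_{tt}=c\,u_{xx}$ for *any* coefficient $c(t)$, provided $a_{tt}=\kappa^2c\,a$. We split off a small multiple of this mode, with $\kappa$ large, and let the control feed it. It dominates the solution long before the data can develop a singularity, and from then on the friction keeps the rest bounded. Next we lower $\kappa$ gradually to almost zero, in a new time that is bounded independently of the initial $\kappa$. The solution is then relatively close to a very large equilibrium, which a local argument reaches exactly. Reversibility gives the way back.

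Passing through a large auxiliary trajectory is Coron's return method [9], and the slow change of $\kappa$ is in the spirit of the quasi-static deformations of Coron and Trélat [10]. The regularity of HUM controls is due to Dehman and Lebeau [11] and to Ervedoza and Zuazua [13]. The main new step is the construction in Sections 2.2–2.4.

### 1.3 Functional setting

We write
$$\langle u,v\rangle_0:=\int_\Omega uv,\qquad \langle u,v\rangle_1:=\int_\Omega\nabla u\cdot\nabla v,$$
with associated (semi)norms $\|\cdot\|_0$ and $\|\cdot\|_1$. Let $L=-\Delta$ with domain $H^2\cap H_0^1$. The operator $G(\theta_0,\theta_1):=(\theta_1,\Delta\theta_0)$ is skew-adjoint and invertible on $\mathcal E$, with domain $X$. A free wave $\theta$ is a *finite sum of modes* if its data are finite combinations of eigenfunctions of $L$. Such data are dense in $\mathcal E$.

We use the trace estimate of [15, 18]: for every bounded interval $J$,
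$$\int_J\|\partial_\nu\theta\|^2_{L^2(\Gamma)}\,d\tau\le C_J\|\Theta\|_{\mathcal E}^2 . \tag{1.3}$$
Let $\mu:=m'/m$. By (1.2),
$$0\le\sigma\mu(\sigma)\le K,\qquad \sigma^2|\mu'(\sigma)|\le K+K^2,\qquad K_0:=\sup_{\sigma\ge0}\sqrt\sigma\,\mu(\sigma)<\infty. \tag{1.4}$$

We now fix a profile $\phi_0$ with $\|\phi_0\|_1>0$.

* In case (B), choose $k_0\in C^\infty(\Gamma)$ such that $g_0:=\chi k_0$ is not constant, and let $\phi_0$ be the harmonic extension of $g_0$.
* In case (I), choose a nonzero $\phi_0\in C_c^\infty(\Omega\cap\{\chi\ne0\})$.

In both cases every multiple of $\phi_0$ is an equilibrium for a suitable constant control. Define
$$W:=H^1_0+\mathbb R\phi_0,\qquad V:=W\cap H^2,\qquad \|(z,y)\|_{V\times W}:=\|z\|_1+\|\Delta z\|_0+\|y\|_1 .$$
This norm is equivalent to that of $H^2\times H^1$. In case (I) we have $V\times W=X$. In case (B) the sum defining $W$ is orthogonal for $\langle\cdot,\cdot\rangle_1$.

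Let $S(\tau)$ be the group on $V\times W$ that equals $e^{\tau G}$ on $X$ and, in case (B), maps $(j_0\phi_0,j_1\phi_0)$ to $((j_0+\tau j_1)\phi_0,j_1\phi_0)$. Let $\mathcal G$ be its generator. The group preserves the Hilbert seminorm
$$E(z,y):=\big(\|\Delta z\|_0^2+\|y\|_1^2\big)^{1/2}.$$

We shall deduce Theorems 1.1 and 1.2 from the following statement.

**Theorem 1.5.** *Theorem 1.2 holds with $X$ replaced by $V\times W$.*

## 2 Reduction of the equation

This section does not use (O).

### 2.1 Reparametrization of time

If $u$ is a solution, then $c\ge1$ is of class $C^1$. Let $\tau:=\int_0^t\sqrt{c(s)}\,ds$, and denote $\partial_\tau$ by a prime. Then $u_t=\sqrt c\,u'$ and $u_{tt}=cu''+\frac12c'u'$. After renaming the control, (B) and (I) become
$$\begin{aligned}&\text{(B)}\quad u''-\Delta u+\beta u'=0, && u|_\Gamma=\chi f,\\ &\text{(I)}\quad\ u''-\Delta u+\beta u'=\chi f, && u|_\Gamma=0,\end{aligned}\qquad\quad \beta:=\frac{c'}{2c}=\mu(\|u\|_1^2)\langle u,u'\rangle_1 . \tag{2.1}$$
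The change of time is a $C^2$ diffeomorphism, so it preserves the classes of solutions and of admissible controls.

A solution of (2.1) on an interval $[0,\bar\tau]$, with an admissible control, will be called a *trajectory*. Conversely, each trajectory gives a solution of (B) or (I) on a physical time interval of length
$$\int_0^{\bar\tau}m(\|u(\tau)\|_1^2)^{-1/2}\,d\tau, \tag{2.2}$$
which we call its *duration*.

Trajectories can be reversed in time. They can also be concatenated when the states $(u,u')$ match. Indeed, in case (B) we may take $f=0$ on $\{\chi=0\}$, and then $f,f'$ are determined by $u,u'$ and match as well.

### 2.2 Separation of a growing mode

For $\kappa\ge0$, in case (B) let $\phi_\kappa$ solve $\Delta\phi_\kappa=\kappa^2\phi_\kappa$, $\phi_\kappa|_\Gamma=g_0$. In case (I) let $\phi_\kappa:=\phi_0$. Set $\psi_\kappa:=\phi_\kappa/\|\phi_\kappa\|_1$, and denote $\partial_\kappa$ by a dot.

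**Lemma 2.1.** *The map $\kappa\mapsto\psi_\kappa$ belongs to $C^1([0,\infty),V)$. For some $C_0\ge1$,*
$$\|\Delta\psi_\kappa\|_0\le C_0(1+\kappa),\qquad \|\dot\psi_\kappa\|_1\le\frac{C_0}{1+\kappa},\qquad \|\Delta\dot\psi_\kappa\|_0\le C_0 . \tag{2.3}$$

*Proof.* Case (I) is trivial. In case (B),
$$\phi_\kappa=\phi_0-\kappa^2(L+\kappa^2)^{-1}\phi_0,\qquad \dot\phi_\kappa=-2\kappa(L+\kappa^2)^{-1}\phi_\kappa .$$
Hence $\|\phi_\kappa\|_1\ge\|\phi_0\|_1>0$. By the spectral theorem, $\|\dot\phi_\kappa\|_1\le\|\phi_\kappa\|_0$ and $\|\Delta\dot\phi_\kappa\|_0\le2\kappa\|\phi_\kappa\|_0$. We claim that
$$(1+\kappa)\|\phi_\kappa\|_0\le C\|\phi_\kappa\|_1 . \tag{2.4}$$
For bounded $\kappa$ this follows from continuity. The function $\phi_\kappa$ minimizes $\|v\|_1^2+\kappa^2\|v\|_0^2$ among functions with trace $g_0$. Testing with $v=\phi_0e^{-\kappa\operatorname{dist}(x,\Gamma)}$ gives $\|\phi_\kappa\|_0\le C\kappa^{-1/2}$ for $\kappa\ge1$. The trace inequality
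$$\|g_0\|_{L^2(\Gamma)}^2\le C\|\phi_\kappa\|_0\big(\|\phi_\kappa\|_0+\|\phi_\kappa\|_1\big)$$
then gives $\|\phi_\kappa\|_1\ge\kappa^{1/2}/C$ for large $\kappa$, which proves (2.4).

Now (2.3) follows from (2.4) and the identities
$$\Delta\psi_\kappa=\kappa^2\psi_\kappa,\qquad \dot\psi_\kappa=\big(\dot\phi_\kappa-\langle\psi_\kappa,\dot\phi_\kappa\rangle_1\psi_\kappa\big)/\|\phi_\kappa\|_1 .\qquad\square$$

Given a positive $C^1$ function $\kappa(\tau)$, consider the following system for $(z,y,a,b)\in V\times W\times\mathbb R^2$:
$$\begin{gathered}(z,y)'=\mathcal G(z,y)-(0,\beta y)-\kappa'\,(a\dot\psi_\kappa,\,b\dot\psi_\kappa),\qquad a'=b,\qquad b'=\kappa^2a-\beta b,\\ \text{where}\qquad u:=z+a\psi_\kappa,\qquad v:=y+b\psi_\kappa,\qquad\beta:=\mu(\|u\|_1^2)\langle u,v\rangle_1 .\end{gathered} \tag{2.5}$$
This is a semilinear system whose nonlinearity is Lipschitz on bounded sets. It has a unique mild solution, which depends continuously on the data and exists as long as it stays bounded. We write $E:=E(z,y)$ and, when $a>0$, $\eta:=b/a$.

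**Lemma 2.2.** *For every solution of (2.5), $u$ is a trajectory and $u'=v$. Moreover $z'=y-\kappa'a\dot\psi_\kappa$ in $W$, and*
$$\begin{aligned}(E^2)'&=-2\beta\|y\|_1^2-2\kappa'\big(a\langle\Delta z,\Delta\dot\psi_\kappa\rangle_0+b\langle y,\dot\psi_\kappa\rangle_1\big),\\ \eta'&=\kappa^2-\eta^2-\beta\eta .\end{aligned} \tag{2.6}$$
*Finally, if $a,b>0$, then*
$$\|z\|_1\le a/4\ \text{ and }\ \|y\|_1\le b/4\quad\Longrightarrow\quad0\le\beta\le2K\eta . \tag{2.7}$$

*Proof.* The first component of (2.5) is the formula for $z'$, and it gives $u'=v$. The second component gives, in $L^2(\Omega)$,
$$u''-\Delta u+\beta u'=a(\kappa^2-\Delta)\psi_\kappa .$$
In case (I) the right-hand side is smooth and compactly supported in $\{\chi\neq0\}$, so it equals $\chi f$ with $f$ admissible. In case (B) it vanishes, and $u|_\Gamma=\ell(\tau)\chi k_0$, where $\ell$ is the $\phi_0$-component of $u$. The $\phi_0$-components of $y$ and of $b\psi_\kappa$ are $C^1$, so $\ell\in C^2$. Thus $u$ is a trajectory.

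The first identity in (2.6) holds because $S(-\tau)(z,y)$ is $C^1$ and $S$ preserves $E$. The second is immediate.

Under the hypothesis of (2.7), we have $\langle u,v\rangle_1\ge ab(1-\frac12-\frac1{16})>0$, so $\beta\geq0$. By (1.4), $\beta\le K\|v\|_1/\|u\|_1\le\frac53K\eta$. $\square$

### 2.3 Increase of the tension

Set $\gamma:=\frac12(1+2K)^{-1/2}$. The point of the next lemma is that $R$ and $\tau_1$ do not depend on $\kappa$.

**Lemma 2.3.** *For every $(u_0,v_0)\in V\times W$ there exist $R,\tau_1,c_1,\bar\kappa>0$ with the following property. For every constant $\kappa\ge\bar\kappa$, the solution of (2.5) with*
$$a(0)=1/\kappa,\qquad b(0)=1,\qquad z(0)=u_0-\psi_\kappa/\kappa,\qquad y(0)=v_0-\psi_\kappa$$
*exists on $[0,\tau_1]$. It satisfies $(u,v)(0)=(u_0,v_0)$ and*
$$a>0,\qquad\|z\|_1+E\le R,\qquad\eta\ge c_1\kappa .$$
*Moreover $\gamma\kappa\le\eta\le2\kappa$ whenever $a\ge\kappa$.*

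*Proof.* By (2.3) there is $R_0\ge1$ such that $\|z(0)\|_1+E(0)\le R_0$ for all $\kappa\ge1$. Put
$$R_1:=R_0+1,\qquad M:=2e^{K_0R_1},\qquad R_2:=2MR_0,$$
and choose $\tau_1>0$ with $R_2\tau_1\le\frac12$ and $K_0R_2\tau_1\le\log2$. Since $(be^{\int\beta})'=\kappa^2ae^{\int\beta}$, both $a$ and $b$ stay positive, and $a$ is increasing.

*Upper bounds.* Suppose that $\|z\|_1\le R_1$ and $E\le R_2$ on some $[0,\tau]\subset[0,\tau_1]$. Split
$$\beta=\mu(\|u\|_1^2)\,b\,\langle u,\psi_\kappa\rangle_1+\mu(\|u\|_1^2)\langle u,y\rangle_1 . \tag{2.8}$$
By (1.4), the second term is at most $K_0R_2$ in absolute value, and the first is at most $K_0b=K_0a'$. The first term is also nonnegative when $a\ge R_1$, because $\langle u,\psi_\kappa\rangle_1\ge a-R_1$. Hence the negative part of $\beta$ satisfies
$$\int_0^\tau\beta_-\le K_0R_2\tau_1+K_0R_1\le\log M .$$
By (2.6), $E\le MR_0<R_2$, and therefore $\|z\|_1\le R_0+R_2\tau_1<R_1$.

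Furthermore $\eta(0)=\kappa$, and $\eta'\le\beta_-\eta$ wherever $\eta\ge\kappa$. So $\eta\le M\kappa$, and $a,b$ remain bounded. By continuity, the solution exists on $[0,\tau_1]$ and satisfies all these bounds there. We take $R:=R_1+R_2$.

*Lower bound.* Since $a\le\|u\|_1+R_1$, (1.4) gives
$$\mu(\|u\|_1^2)\,\|u\|_1\,a\le K+K_0R_1=:K_1 .$$
By (2.8), $\beta\le K_1\eta+K_0R_2$, so that
$$\eta'\ge\kappa^2-(1+K_1)\eta^2-K_0R_2\,\eta .$$
Let $c_1:=\frac12(1+K_1)^{-1/2}$. For large $\kappa$ the right-hand side is positive at $\eta=c_1\kappa$. Hence $\eta\ge c_1\kappa$ on $[0,\tau_1]$.

*Last assertion.* Once $a\ge4R_1$, we also have $b\ge c_1\kappa a\ge4R_2$ for large $\kappa$. Then (2.7) applies, and
$$\kappa^2-(1+2K)\eta^2\le\eta'\le\kappa^2-\eta^2 .$$
Thus $\eta'\ge\frac34\kappa^2$ where $\eta\le\gamma\kappa$, and $\eta'\le-3\kappa^2$ where $\eta\ge2\kappa$. It follows that $\eta$ enters $[\gamma\kappa,2\kappa]$ within a further time $M/\kappa$, and stays there. Before it enters, $a\le4R_1e^{M^2}$. It suffices to take $\bar\kappa>4R_1e^{M^2}$. $\square$

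### 2.4 Elimination of the growth rate

For $\delta\in(0,\frac14]$ let $\varepsilon:=\gamma^2\delta/(13C_0)$. Given $\kappa_0>\delta$, define
$$\kappa(\tau):=(\kappa_0^{-1}+\varepsilon\tau)^{-1},\qquad\text{so that}\quad\kappa'=-\varepsilon\kappa^2 .$$
Let $\tau_2$ be the time at which $\kappa=\delta$. Then $\tau_2<1/(\varepsilon\delta)$, whatever the value of $\kappa_0$.

**Lemma 2.4.** *With this function $\kappa$, suppose that the inequalities*
$$a>0,\qquad\gamma\kappa\le\eta\le2\kappa,\qquad E\le\tfrac12\gamma\delta\,\kappa a,\qquad\|z\|_1\le\delta a \tag{2.9}$$
*hold at $\tau=0$. Then the solution of (2.5) exists on $[0,\tau_2]$ and satisfies (2.9) there. Moreover*
$$a(0)\le a(\tau)\le a(0)\,(\kappa_0/\delta)^{2/\varepsilon}\qquad\text{on }[0,\tau_2], \tag{2.10}$$
$$\big\|a^{-1}(u,v)-(\psi_0,0)\big\|_{V\times W}\le(5+2C_0)\delta\qquad\text{at }\tau=\tau_2 . \tag{2.11}$$

*Proof.* Set
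$$r:=\eta/\kappa,\qquad r_1:=E/(\kappa a),\qquad r_2:=\|z\|_1/a .$$
Where (2.9) holds, the hypothesis of (2.7) is satisfied, so $0\le\beta\le2K\kappa r$. By Lemma 2.2 and (2.3),
$$E'\le3C_0\varepsilon\kappa^2a,\qquad(\|z\|_1)'\le E+C_0\varepsilon\kappa a$$
at the points where $E$, respectively $\|z\|_1$, is positive. Consequently
$$\begin{gathered}1-(1+2K)r^2\le r'/\kappa\le1-r^2+\varepsilon r,\\ r_1'/\kappa\le3C_0\varepsilon-(\gamma-\varepsilon)r_1,\qquad r_2'/\kappa\le r_1+C_0\varepsilon-\gamma r_2 .\end{gathered}$$
By the choice of $\gamma$ and $\varepsilon$, we obtain:

* $r'>0$ when $r=\gamma$, and $r'<0$ when $r=2$;
* $r_1'<0$ when $r_1=\gamma\delta/2$;
* $r_2'<0$ when $r_2=\delta$.

So the solution cannot leave the region (2.9). Since $\int_0^{\tau_2}\kappa\,d\tau=\varepsilon^{-1}\log(\kappa_0/\delta)$, the bounds on $\eta$ give (2.10). In particular the solution stays bounded, and it exists up to $\tau_2$.

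At $\tau_2$ we have $\kappa=\delta$, so $\|z\|_1\le\delta a$, $E\le\delta a$ and $b\le2\delta a$. By (2.3), both $\|\psi_\delta-\psi_0\|_1$ and $\|\Delta(\psi_\delta-\psi_0)\|_0$ are at most $C_0\delta$. Adding these bounds gives (2.11). $\square$

We now combine the two lemmas. The final amplitude must be prescribed, because two different trajectories will have to meet.

**Lemma 2.5.** *Fix $\delta\in(0,\frac14]$ and $(u_0,v_0)\in V\times W$. For every sufficiently large $A$ there is a trajectory from $(u_0,v_0)$ to a state*
$$A(\psi_0+h_0,\,h_1),\qquad\|(h_0,h_1)\|_{V\times W}\le(5+2C_0)\delta,$$
*whose duration $T_A$ satisfies*
$$\limsup_{A\to\infty}T_A\le\frac1{\varepsilon\delta\sqrt{m_\infty}} .$$

*Proof.* Let $p:=2+2/\varepsilon$ and $\kappa_0:=A^{1/p}$. Apply Lemma 2.3 with $\kappa=\kappa_0$. Since $a\ge\kappa_0^{-1}e^{c_1\kappa_0\tau}$, for large $A$ there are times
$$s_0<s_1\le\frac{(p+1)\log\kappa_0}{c_1\kappa_0}<\tau_1$$
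at which $a=\kappa_0$ and $a=A$ respectively.

For every $s\in[s_0,s_1]$ and large $A$, the state $(z,y,a,b)(s)$ satisfies (2.9) with $\kappa=\kappa_0$. Starting from this state, apply Lemma 2.4, and call $\alpha(s)$ the final value of $a$. The function $\alpha$ is continuous. By (2.10), for large $A$,
$$\alpha(s_0)\le\kappa_0^{p-1}\delta^{-2/\varepsilon}\le A\le\alpha(s_1).$$
Choose $s$ with $\alpha(s)=A$. By (2.11), the final state has the required form.

It remains to estimate (2.2). Since $m\ge1$, the first piece lasts at most $s_1$, which tends to $0$. On the second piece $\|u\|_1\ge\frac34a\ge\kappa_0/2$. As $m$ is nondecreasing, this piece lasts at most $(\varepsilon\delta)^{-1}m(\kappa_0^2/4)^{-1/2}$. $\square$

## 3 Observability

In this section we show that controllability of the nonlinear equation forces the linear inequality (O). Let $\|\Theta\|_*$ be the norm of $L^2\times H^{-1}$, which is preserved by $e^{\tau G}$. Put $\tilde{\mathcal O}\theta:=\chi\partial_\nu\theta$ in case (B) and $\tilde{\mathcal O}\theta:=\chi\nabla\theta$ in case (I), and define
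$$N_n(\Theta):=\Big(\int_0^n\|\tilde{\mathcal O}\theta\|_{L^2}^2\,d\tau\Big)^{1/2}+\|\Theta\|_* .$$

**Lemma 3.1.** *If some trajectory joins $(0,u_1)\in X$ to $(0,0)$, then there is $n\in\mathbb N$ such that*
$$|\langle u_1,\theta(0)\rangle_1|\le n\,N_n(\Theta)\qquad\forall\,\Theta\in\mathcal E. \tag{3.1}$$

*Proof.* Let $u$ be such a trajectory on $[0,\bar\tau]$. We have $u''\in L^2(0,\bar\tau;L^2(\Omega))$ and $(u|_\Gamma)''\in L^2(0,\bar\tau;L^2(\Gamma))$. Mollifying in time and using Green's formula, we obtain
$$\tfrac12\big(\|u\|_1^2\big)''=\|u'\|_1^2-\langle\Delta u,u''\rangle_0+\int_\Gamma\partial_\nu u\,(u|_\Gamma)''\ \in L^2(0,\bar\tau).$$
Hence $\rho:=c^{1/4}\in H^2(0,\bar\tau)$ and $q:=\rho''/\rho\in L^2(0,\bar\tau)$.

Since $\rho'/\rho=\beta/2$, the function $w:=\rho u$ solves an equation without friction. With the admissible control $\tilde f:=\rho f$, it reads
$$\text{(B)}\quad w''-\Delta w=qw,\quad w|_\Gamma=\chi\tilde f;\qquad\quad\text{(I)}\quad w''-\Delta w=qw+\chi\tilde f,\quad w|_\Gamma=0 .$$
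The state $(w,w')$ goes from $(0,u_1)$ to $(0,0)$.

Let $\theta$ be a finite sum of modes. We integrate the derivative of $\langle w',L\theta\rangle_0-\langle w,L\theta'\rangle_0$, using $L\theta=-\theta''$. This gives
$$-\langle u_1,\theta(0)\rangle_1=\int_0^{\bar\tau}q\,\langle w,L\theta\rangle_0\,d\tau+\begin{cases}\displaystyle\int_0^{\bar\tau}\!\!\int_\Gamma\chi\tilde f\,\partial_\nu\theta''&\text{in case (B)},\\[3mm] \displaystyle\int_0^{\bar\tau}\langle\chi\tilde f,\theta\rangle_1\,d\tau&\text{in case (I)}.\end{cases}$$
We claim that each term is bounded by $CN_n(\Theta)$ for $n\ge\bar\tau$. For the first term, write
$$\langle w,L\theta\rangle_0=-\langle\Delta w,\theta\rangle_0-\int_\Gamma w\,\partial_\nu\theta .$$
In case (B), integrate by parts twice in time, noting that $\chi\tilde f$ and $\chi\tilde f'$ vanish at both ends. In case (I), use
$$\langle\chi\tilde f,\theta\rangle_1=\int_\Omega\nabla\tilde f\cdot\chi\nabla\theta-\int_\Omega\theta\operatorname{div}(\tilde f\nabla\chi).$$
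The estimate extends to all $\Theta\in\mathcal E$ by density and (1.3). $\square$

**Lemma 3.2.** *Suppose that every $u_1$ in a neighborhood of $0$ in $H_0^1$ satisfies (3.1) for some $n$. Then (O) holds.*

*Proof.* For fixed $n$, the set of $u_1$ satisfying (3.1) is closed, convex and symmetric. By Baire's theorem one of these sets contains a ball centered at $0$. So $\|\theta(0)\|_1\le CN_n(\Theta)$ for all $\Theta$.

Apply this to $e^{sG}\Theta$ for $0\le s\le1$, and use the identity
$$2\int_0^1\|\theta\|_1^2\,d\tau=\|\Theta\|^2_{\mathcal E}-\big[\langle\theta,\theta'\rangle_0\big]_0^1 .$$
The bracket is at most $2\|\Theta\|_*\|\Theta\|_{\mathcal E}$ in absolute value, so $\|\Theta\|_{\mathcal E}\le CN_{n+1}(\Theta)$.

In case (I), take a cut-off $0\le\zeta\in C_c^\infty(-1,n+2)$ equal to $1$ on $[0,n+1]$. Multiplying $\theta''=\Delta\theta$ by $\zeta\chi^2\theta$ gives
$$\iint\zeta\chi^2|\nabla\theta|^2=\iint\zeta\chi^2|\theta'|^2+O\big(\|\Theta\|_*\|\Theta\|_{\mathcal E}\big).$$
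After a translation in time we obtain, in both cases and for all $\bar\tau\ge n+3$,
$$\|\Theta\|^2_{\mathcal E}\le C\int_0^{\bar\tau}\|\mathcal O\theta\|^2_{L^2}\,d\tau+C\|\Theta\|_*^2 . \tag{3.2}$$

We remove the last term by the compactness-uniqueness argument of [6]. Let $\mathcal N_{\bar\tau}$ be the space of $\Theta$ with $\mathcal O\theta=0$ on $(0,\bar\tau)$. The embedding $\mathcal E\subset L^2\times H^{-1}$ is compact, so (3.2) shows that $\mathcal N_{\bar\tau}$ is finite-dimensional. These spaces decrease with $\bar\tau$, hence they all equal one space $\mathcal N$ for $\bar\tau\ge\tau_{obs}$, with $\tau_{obs}\ge n+3$ large enough.

The space $\mathcal N$ is invariant under $e^{sG}$ for $s\ge0$. If $\mathcal N\ne\{0\}$, its complexification contains an eigenvector of $G$. This gives an eigenfunction $\varphi$ of $L$ with $\chi\partial_\nu\varphi=0$ in case (B), or $\chi\varphi=0$ in case (I). Holmgren's theorem excludes both, so $\mathcal N=\{0\}$.

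If (O) failed, there would be a sequence of unit vectors in $\mathcal E$ whose observations on $(0,\tau_{obs})$ tend to $0$. A subsequence converges for $\|\cdot\|_*$, and therefore in $\mathcal E$ by (3.2). Its limit is a nonzero element of $\mathcal N$, a contradiction. $\square$

## 4 Controllability

In this section we assume (O). Let $\tau_0:=\tau_{obs}+2$, and fix $0\le\zeta\in C_c^\infty(0,\tau_0)$ with $\zeta=1$ on $[1,\tau_0-1]$. Define the Gramian $\Lambda$ on $\mathcal E$ by
$$(\Lambda\Theta,\tilde\Theta)_{\mathcal E}:=\int_{\mathbb R}\zeta(\tau)\,(\mathcal O\theta,\mathcal O\tilde\theta)_{L^2}\,d\tau . \tag{4.1}$$
It is bounded by (1.3) and invertible by (O). The next two lemmas are known (see [11, 13]). We include short proofs in the form that we need.

**Lemma 4.1 (Higher regularity).** *For each $k\in\mathbb N$, $\Lambda^{-1}$ is bounded on $D(G^k)$.*

*Proof.* The operator $\Lambda_s:=e^{-sG}\Lambda e^{sG}$ is given by (4.1) with $\zeta(\tau-s)$ in place of $\zeta(\tau)$. Hence $s\mapsto\Lambda_s$ is $C^\infty$ in operator norm, and so is $s\mapsto\Lambda_s^{-1}$. For $\Theta\in D(G^k)$, the function $e^{sG}\Lambda^{-1}\Theta=\Lambda_{-s}^{-1}e^{sG}\Theta$ is therefore of class $C^k$. Differentiating at $s=0$ gives the bound. $\square$

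Let $Y:=C([0,\tau_0],H^2)\cap C^1([0,\tau_0],H^1)$.

**Lemma 4.2 (Linear control).** *There is a bounded linear map $X\to Y$, $\xi\mapsto w_\xi$, such that $w_\xi$ solves (2.1) with $\beta$ replaced by $0$ and with an admissible control, and*
$$(w_\xi,w_\xi')(0)=\xi,\qquad(w_\xi,w_\xi')(\tau_0)=0 .$$

*Proof.* *Case (I).* Take $\Theta:=\Lambda^{-1}\xi\in D(G)$ and $f:=-\zeta\chi\theta'\in C([0,\tau_0],H^1_0)$. By Lemma A.1, the solution $w$ with data $\xi$ belongs to $Y$, with norm at most $C\|\xi\|_X$. For every free wave $\tilde\theta$,
$$\frac d{d\tau}\big((w,w'),(\tilde\theta,\tilde\theta')\big)_{\mathcal E}=\langle\chi f,\tilde\theta'\rangle_0 .$$
At time $\tau_0$ this scalar product therefore equals $(\xi-\Lambda\Theta,\tilde\Theta)_{\mathcal E}=0$. Hence $(w,w')(\tau_0)=0$.

*Case (B).* Take $\Theta:=-\Lambda^{-1}G^{-1}\xi\in D(G^2)$, $f:=\zeta\chi\partial_\nu\theta$ and $g:=\chi f$. Then $\theta\in C(H^3)\cap C^1(H^2)$, so
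$$g\in C(H^{3/2}(\Gamma))\cap C^1(H^{1/2}(\Gamma)).$$
Applying (1.3) to $\theta,\theta',\theta''$ shows that $f$ is admissible.

Let $D$ denote harmonic extension, and set $w:=Dg+z$, where
$$z''-\Delta z=-Dg'',\qquad z|_\Gamma=0,\qquad(z,z')(0)=\xi .$$
By Lemma A.1, $w\in Y$ and $\|w\|_Y\le C\|\xi\|_X$. For every finite sum of modes $\tilde\theta$, Green's formula gives
$$\frac d{d\tau}\big(\langle w',\tilde\theta\rangle_0-\langle w,\tilde\theta'\rangle_0\big)=-\int_\Gamma g\,\partial_\nu\tilde\theta .$$
At $\tau=0$ the differentiated quantity equals $(-G^{-1}\xi,\tilde\Theta)_{\mathcal E}=(\Lambda\Theta,\tilde\Theta)_{\mathcal E}$. By (4.1) it vanishes at $\tau_0$. Hence $(w,w')(\tau_0)=0$. $\square$

The following local result is uniform in the size $A$ of the equilibrium.

**Lemma 4.3.** *There is $\delta_0>0$, depending only on $\Omega,\chi,K$, with the following property. For every $A>0$ and every $(h_0,h_1)$ with $\|(h_0,h_1)\|_{V\times W}\le\delta_0$, there is a trajectory from $A(\psi_0+h_0,h_1)$ to $(A\psi_0,0)$ of duration at most $\tau_0\,m(A^2/4)^{-1/2}$.*

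*Proof.* We look for $u=A(\psi_0+h)$ with $\sup_\tau\|h\|_1\le\frac12$. Then $\beta u'=A\,Q(h)$, where
$$Q(h):=\mu_A\big(\|\psi_0+h\|_1^2\big)\,\langle\psi_0+h,h'\rangle_1\,h',\qquad\mu_A(s):=A^2\mu(A^2s).$$
By (1.4), $\mu_A$ and $\mu_A'$ are bounded on $[\frac14,\frac94]$ by constants depending only on $K$. Thus $Q(0)=0$ and, for $h,\tilde h$ small in $Y$,
$$\|Q(h)-Q(\tilde h)\|_{C([0,\tau_0],H^1)}\le C\big(\|h\|_Y+\|\tilde h\|_Y\big)\|h-\tilde h\|_Y , \tag{4.2}$$
with $C$ independent of $A$.

Write $h_i=z_i+j_i\psi_0$ with $(z_0,z_1)\in X$, taking $j_0=j_1=0$ in case (I). Let $j(\tau)$ be the cubic polynomial with $(j,j')(0)=(j_0,j_1)$ and $(j,j')(\tau_0)=0$. Given $h\in Y$, let $y$ solve
$$y''-\Delta y=-Q(h)-j''\psi_0,\qquad y|_\Gamma=0,\qquad(y,y')(\tau_0)=0 .$$
By Lemma A.1, $(y,y')\in C([0,\tau_0],X)$. Define
$$\xi:=(z_0,z_1)-(y,y')(0),\qquad\mathcal T(h):=w_\xi+j\psi_0+y .$$
By (4.2) and Lemmas 4.2 and A.1, on a small ball of radius $\varrho$ in $Y$ the map $\mathcal T$ has size at most $C(\delta_0+\varrho^2)$ and Lipschitz constant at most $C\varrho$. Choosing first $\varrho$ and then $\delta_0$ small, independently of $A$, we obtain a fixed point $h$.

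By construction, $(h,h')(0)=(h_0,h_1)$ and $(h,h')(\tau_0)=0$. Let $f_\xi$ be the control of $w_\xi$.

* In case (B), $\psi_0$ is harmonic, so $h''-\Delta h+Q(h)=0$. The trace of $u$ is $\chi A\big(f_\xi+(1+j)k_0/\|\phi_0\|_1\big)$.
* In case (I), $u''-\Delta u+\beta u'=A(\chi f_\xi-\Delta\psi_0)$, and $\Delta\psi_0\in C_c^\infty(\Omega\cap\{\chi\neq0\})$.

In both cases $u$ is a trajectory. Since $\|u\|_1\ge A/2$, the bound on the duration follows from (2.2). $\square$

## 5 Proofs

### 5.1 Proof of Theorems 1.1, 1.2 and 1.5

Choose $\delta\in(0,\frac14]$ with $(5+2C_0)\delta\le\delta_0$, let $\varepsilon$ be as in Section 2.4, and set
$$\tau_*:=2\Big(\tau_0+\frac1{\varepsilon\delta}\Big).$$
Let $T>\tau_*/\sqrt{m_\infty}$.

*Existence.* A physical state $(u_0,u_1)\in V\times W$ corresponds to $(u,u')=(u_0,v_0)$ with $v_0=m(\|u_0\|_1^2)^{-1/2}u_1$. By Lemmas 2.5 and 4.3, for *every* sufficiently large $A$ this state can be steered to $(A\psi_0,0)$ in a physical time less than $T/2$.

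Apply this, with the same $A$, to $U_{in}$ and to the state obtained from $U_{end}$ by changing the sign of the velocity. Reverse the second solution in time. Between the two pieces, let the solution rest at the equilibrium $A\psi_0$ for as long as is needed to make the total time equal to $T$. The result is a solution, with an admissible control, that joins $U_{in}$ to $U_{end}$.

*Uniqueness.* Let $u,\tilde u$ be two solutions with the same initial state and the same control, and let $c,\tilde c$ be their tensions. The difference $w:=u-\tilde u$ vanishes on $\Gamma$ and satisfies
$$w_{tt}-c\,\Delta w=(c-\tilde c)\Delta\tilde u,\qquad|c-\tilde c|\le C\|w\|_1 .$$
Since $c\in C^1$, Gronwall's lemma applied to $\|w_t\|_0^2+c\|w\|_1^2$ gives $w=0$. This proves Theorem 1.5, and hence Theorem 1.2.

*The string.* Take $\Omega=(0,1)$ in case (B), with $\chi(0)=0$, $\chi(1)=1$ and $\phi_0(x)=x$. Then $V\times W$ is the space of data in Theorem 1.1. The function $m(\sigma)=1+\sigma$ is unbounded and satisfies (1.2) with $K=1$. Parseval's identity gives
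$$\int_0^2\theta_x(\tau,1)^2\,d\tau=2\|\Theta\|_{\mathcal E}^2,$$
which is (O). So Theorem 1.1 is a special case of Theorem 1.5. $\square$

### 5.2 Proof of Theorem 1.3

Since $m(0)=1$, a state $(0,u_1)$ is the same in the two time variables. Part (i) therefore follows from Lemmas 3.1 and 3.2.

For (ii), choose a ball $B(x_0,2r)\Subset\Omega$, disjoint from $\operatorname{supp}\chi$ in case (I). Let $u_1\in C_c^\infty(\Omega)$ equal $1$ on this ball, and let $u$ be any controlled solution with data $(0,u_1)$. In the ball, $u-t$ solves a homogeneous wave equation with zero Cauchy data and with $C^1$ speed $\sqrt c\le\sqrt{m_\infty}$. By the local energy inequality, $u=t$ on $B(x_0,r)$ for $t\le r/\sqrt{m_\infty}$. So $u$ cannot be at rest within this time. $\square$

## Appendix A. Well-posedness of linear equations

Let $D$ be the harmonic extension operator, which is bounded from $L^2(\Gamma)$ to $L^2(\Omega)$. The following lemma is a form of the regularity theory of [15].

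**Lemma A.1.** *Let $F=F_0+Dk$, with $F_0\in L^2(0,\tau_0;H^1_0)$ and $k\in L^2((0,\tau_0)\times\Gamma)$. Let $z$ solve $z''-\Delta z=F$, $z|_\Gamma=0$, with data $\xi\in X$ at $\tau=0$ or at $\tau=\tau_0$. Then $(z,z')\in C([0,\tau_0],X)$, and*
$$\sup_\tau\|(z,z')\|_X\le C\big(\|\xi\|_X+\|F_0\|_{L^2(H^1_0)}+\|k\|_{L^2}\big).$$
*In particular, the lemma applies to every $F\in L^2(0,\tau_0;H^1)$, with $k=F|_\Gamma$.*

*Proof.* The contributions of $\xi$ and $F_0$ are controlled by Duhamel's formula in $X$. By time reversal and density, it remains to treat zero data at $\tau=0$ and $F=Dk$ with $k\in C_c^\infty((0,\tau_0),L^2(\Gamma))$. Then $F\in C^1([0,\tau_0],L^2)$, so $(z,z')\in C([0,\tau_0],X)$. For every finite sum of modes $\theta$,
$$\frac d{d\tau}\big(G(z,z'),(\theta,\theta')\big)_{\mathcal E}=\langle Dk,L\theta\rangle_0=-\int_\Gamma k\,\partial_\nu\theta .$$
Integrating and using (1.3), we obtain $\|G(z,z')(\tau)\|_{\mathcal E}\le C\|k\|_{L^2}$, which is the required estimate. $\square$
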